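# Reflection functors for quiver Hecke superalgebras over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct monoidal reflection functors for the quiver Hecke superalgebras of Kang–Kashiwara–Tsuchioka, at even and at odd vertices. The base ring is any commutative ring, and neither symmetrizability nor homogeneity of the parameters is assumed. The functor is given by an explicit bimodule. It comes from exchanging the two factors in a factorisation of a central polynomial.

## 1. Introduction

Let $i$ be a vertex of a quiver Hecke (KLR) algebra $R$. Let $A$ and $A'$ be the quotients of $R$ by the idempotents of words beginning, respectively ending, with $i$. A *reflection functor* is a monoidal equivalence between their module categories which categorifies Lusztig's braid automorphism $T_i$.

### Previous results

Kato [Ka] constructed reflection functors geometrically in symmetric type and characteristic zero. McNamara [Mc1] treated type ADE in every characteristic. The main theorem of [Mc2] gives an algebraic construction in simply-laced finite type, and in simply-laced affine type in characteristic zero.

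The best known result is due independently to Kashiwara–Kim–Oh–Park [KKOP] and Murata [Mu]: reflection functors exist for the KLR algebra of every symmetrizable generalized Cartan matrix over a field. Murata also proves the braid relations in that setting.

These results do not cover quiver Hecke superalgebras [KKT]. Those algebras govern the affine Hecke–Clifford and Sergeev algebras and categorify quantum covering groups [HW]. They cannot in general be reduced to KLR algebras [KKT, §1]. To my knowledge no reflection functor has been constructed for them, even in finite type.

### The result

Let $\Bbbk$ be a commutative ring and $I$ a set with a parity $p:I\to\{0,1\}$. Choose $Q_{ab}\in\Bbbk[u,v]$ with $Q_{aa}=0$ and $Q_{ab}(u,v)=Q_{ba}(v,u)$, such that $Q_{ab}$ is even in $u$ when $a$ is odd. Let $R(\gamma)$, for $\gamma\in\bigoplus_a\mathbb N\alpha_a$, be the associated superalgebras (§2). Fix $i\in I$, put $J=I\setminus\{i\}$, and assume that for every $j\in J$
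$$Q_{ij}(u,v)=t_ju^{d_j}+(\text{terms of lower degree in }u),\qquad t_j\in\Bbbk^\times. \tag{M}$$

We always write $\gamma=\beta+k\alpha_i$ with $\beta$ supported on $J$. Extend $d(\alpha_j)=d_j$ additively, and put
$$l=d(\beta)-k,\qquad s_i\gamma=\beta+l\alpha_i .$$
Let $o(\gamma)$ be the number of odd letters of $\gamma$. Algebras attached to weights with a negative coefficient are zero.

Let $\mathcal A,\mathcal A'$ be the categories of right supermodules over the quotients $A(\gamma),A'(\gamma)$. They are monoidal under the induction product $\circ$. The functors $E$ and $E'$ remove a last, respectively first, letter $i$. Let $F$ be the left adjoint of $E:\mathcal A\to\mathcal A$.

We say $R$ has *Cartan type* if the $Q_{ab}$ are the usual homogeneous polynomials of a symmetrizable generalized Cartan matrix, with invertible extreme coefficients. Then (M) holds at every vertex, with $d_j=-a_{ij}$, and $R$ is $\mathbb Z$-graded. If also $\Bbbk$ is a field, let $\mathbf K$ be the Grothendieck ring of finitely generated graded projective supermodules. Here $q$ raises degrees and $\pi$ changes parity. Put $\theta_a=[R(\alpha_a)]$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $\pi_i=\pi^{p(i)}$. For $z\in\mathbf K$ of weight $\gamma$, set
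$$\operatorname{ad}z=z\theta_i-\pi_i^{o(\gamma)}q^{-(\alpha_i,\gamma)}\theta_iz,\qquad [k]!=q_i^{-\binom k2}\prod_{r=1}^k\sum_{s=0}^{r-1}(\pi_iq_i^2)^s,\qquad f_{j,k}=\frac{\operatorname{ad}^k\theta_j}{[k]!}.$$
Define $f'_{j,k}$ in the same way with all products reversed.

**Theorem.** *Let $\Bbbk$ be any commutative ring, and let $i$ be an even or odd vertex satisfying* (M).

1. *There are invertible $(A(\gamma),A'(s_i\gamma))$-superbimodules which define an equivalence of monoidal supercategories $S:\mathcal A\to\mathcal A'$. In particular, the structure isomorphisms $SM\circ SN\cong S(M\circ N)$ are even and associative.*
2. *There is a natural isomorphism $SF\cong E'S$, homogeneous in each weight. Moreover $\operatorname{Ext}^n_R(M,N)\cong\operatorname{Ext}^n_R(SM,SN)$ for all $M,N\in\mathcal A$ and all $n$.*
3. *In Cartan type, $S$ is a graded monoidal equivalence. If $\Bbbk$ is a field, the projective Grothendieck groups of $A$ and $A'$ are subrings of $\mathbf K$, and $S$ induces a ring isomorphism between them with*
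$$f_{j,k}\longmapsto \pi_i^{kp(j)}f'_{j,d_j-k}\qquad(0\le k\le d_j).$$
*If all vertices are even, this is Lusztig's $T_i$.*

The case of Cartan type over a field with all vertices even is the equivalence theorem of [KKOP, Mu]. The theorem removes each of these three hypotheses. Section 8 extends it to KLR algebras of Borcherds type. For the braid operators of covering groups, compare part 3 with [CH]. Braid relations between the functors at different vertices are not treated here.

### Method

We map both $\mathcal A$ and $\mathcal A'$ to one category, whose objects are $R(\beta)$-modules equipped with a factorisation $\chi(u)=g(u)h(u)$ of a central polynomial. For generic parameters both functors are fully faithful on projectives, and the projectives have the same images. The general case follows by base change.

The model for full faithfulness is Soergel's Struktursatz [So]. Exchanging $g$ and $h$ is Grassmannian duality, whose odd version appears in [BK]. The exact sequence in Proposition 3.2 follows the pattern of Kang–Kashiwara [KK] and Vera [Ve]. The principle that a reflection functor should carry $F$ to a restriction functor is central to [Mu].

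## 2. Preliminaries

Modules are right supermodules, and homomorphisms may be odd. Tensor products and naturality follow the Koszul sign rule [BE]. Unless stated otherwise, an isomorphism is homogeneous but need not be even. We write
$$v\star c=(-1)^{|v||c|}vc .$$
If $c$ supercommutes with an algebra acting on the right, then $v\mapsto v\star c$ is a natural homomorphism for that algebra. Also $(v\star c)\star c'=(-1)^{|c||c'|}v\star(cc')$.

The superalgebra $R(\gamma)$ is generated by dots $x_r$, crossings $\tau_r$, and orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu$ of weight $\gamma$. Dots commute with the idempotents, and $\tau_re(\nu)=e(s_r\nu)\tau_r$. Dots and crossings on disjoint strands supercommute.

Put $a=\nu_r$, $b=\nu_{r+1}$ and $\eta=(-1)^{p(a)p(b)}$. The parities of $x_re(\nu)$ and $\tau_re(\nu)$ are $p(a)$ and $p(a)p(b)$, and
$$(\tau_rx_{r+1}-\eta x_r\tau_r)e(\nu)=(x_{r+1}\tau_r-\eta\tau_rx_r)e(\nu)=\delta_{ab}e(\nu),\qquad \tau_r^2e(\nu)=Q_{ab}(x_r,x_{r+1})e(\nu).$$
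Define commuting even elements $y_r$ by $y_re(\nu)=x_r^{1+p(\nu_r)}e(\nu)$. The last relation says that $(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\nu)$ vanishes unless $\nu_{r+2}=a$. In that case it equals
$$\frac{Q_{ab}(x_{r+2},x_{r+1})-Q_{ab}(x_r,x_{r+1})}{y_{r+2}-y_r}\,e(\nu),$$
multiplied by $(-1)^{p(b)}(x_{r+2}-x_r)$ if $a$ is odd.

We use four basic facts.

**(R1) Basis theorem.** The elements $x_1^{a_1}\cdots x_m^{a_m}\tau_we(\nu)$ form a $\Bbbk$-basis. This is proved in [KKT, §3], where $2$ is inverted. For general $\Bbbk$, spanning follows from the relations. Independence for indeterminate coefficients over $\mathbb Z$ follows by embedding in an algebraically closed field of characteristic zero, and one then specialises. Consequently $M\circ N=\bigoplus_w(M\otimes N)\tau_w$, the sum being over shuffles.

**(R2) Centre.** Polynomials in the $y_r$ which are symmetric within each colour are central. Let $Z_\beta$ be the polynomial ring of those involving only the colours in $J$. It is central in $R(\beta+k\alpha_i)$ for every $k$. We call a module *flat* if it is flat over $Z_\beta$.

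**(R3) Sliding.** Let $c$ be the crossing of one strand over a block of strands. A dot or crossing $z$ on the block, or a dot $z$ on the strand, slides through $c$ with sign $(-1)^{|z||c|}$, up to terms with fewer crossings than $c$. There are no such terms if the colour of the strand does not occur in the block. This follows from the relations. For the sign in a braid move, note that $p(a)p(b)(p(a)+p(b))$ is even.

**(R4) Mirror symmetry.** Reversing the order of the strands, and negating crossings of two equal even colours, is an automorphism. It reverses $\circ$ and exchanges $A,E$ with $A',E'$.

Put $K_a=R(\alpha_a)$, $K=K_i=\Bbbk[x]$, $\epsilon=(-1)^{p(i)}$ and $c_m=\tau_m\cdots\tau_1$. Note that $M\in\mathcal A$ means $E'M=0$.

The next lemma records the cases we need of the Mackey theorem [KL] and of the comparison of induction with coinduction [LV].

**Lemma 2.1.** *Let $M,N,X$ be $R$-modules, with $M$ of weight $\gamma$ and height $m$.*

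(a) *There is an exact sequence*
$$0\to E'M\circ N\to E'(M\circ N)\xrightarrow{\operatorname{pr}}M\circ E'N\to0$$
*with $\operatorname{pr}((v\otimes w)\star c_m)=v\otimes w$ for $w\in E'N$. The map $\operatorname{pr}$ also commutes with the dot on the removed strand.*

(b) *There are natural isomorphisms*
$$\operatorname{Ext}^n_R(X,M\circ K)\cong\operatorname{Ext}^n_{K\otimes R(\gamma)}(E'X,K\otimes M),$$
$$\operatorname{Ext}^n_R(X,K\circ M)\cong\operatorname{Ext}^n_{R(\gamma)\otimes K}(EX,M\otimes K).$$

*Proof.* (a) Separate the shuffles according to whether the first strand comes from $M$ or from $N$. Those of the first kind give $E'M\circ N$. Those of the second kind are $c_m$ followed by a shuffle of the remaining strands. The error terms in (R3) have fewer than $m$ crossings, so they are of the first kind. This identifies the quotient.

(b) Take $N=K$. The pairing $(z,a)\mapsto\operatorname{pr}(za)$ maps $M\circ K$ to the module coinduced from $K\otimes M$. We have $M\circ K=\bigoplus_{r=1}^{m+1}(M\otimes K)\tau_m\cdots\tau_r$. The right $K\otimes R(\gamma)$-module $Re(\alpha_i,\gamma)$ is free on $c_0,\dots,c_m$.

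The pairing of $v\tau_m\cdots\tau_r$ with $c_{s-1}$ is $\pm v$ if $r=s$. It is zero if $r>s$, since there are then fewer than $m$ crossings. So the map is triangular and bijective. Shapiro's lemma gives the first formula, and the second is its mirror image. ∎

## 3. The functors $E$ and $F$

**Lemma 3.1.** *$A(\beta+k\alpha_i)$ is a finitely generated $Z_\beta$-module.*

*Proof.* By (R1) it suffices to show that each $y_re(\nu)$ is integral over $Z_\beta$. This is clear if $\nu_r\in J$, and hence for $r=1$.

Suppose $f(y_r)=0$ with $f\in Z_\beta[u]$ monic, and let $\nu_{r+1}=i$. If $\nu_r=j\in J$, then
$$0=\tau_rf(y_r)\tau_re(\nu)=Q_{ij}(x_{r+1},x_r)f(y_{r+1})e(\nu).$$
If $\nu_r=i$, put $\varphi=(\tau_ry_r-y_r\tau_r)e(\nu)$. The relations give $y_r\varphi=\varphi y_{r+1}$. They also give $\varphi^2=e(\nu)$ for $i$ even and $\varphi^2=(y_r+y_{r+1})e(\nu)$ for $i$ odd. Now
$$0=\varphi f(y_r)\varphi=\varphi^2f(y_{r+1}).$$
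In each case, using (M), $y_{r+1}e(\nu)$ is integral over $Z_\beta[y_r]$. The lemma follows by induction on $r$. ∎

For $M\in\mathcal A$, the module $FM$ is the largest quotient of $M\circ K$ lying in $\mathcal A$. Put $P_\nu=e(\nu)A$. Then
$$P_{\nu i}=FP_\nu,\qquad P_{\nu j}=P_\nu\circ K_j\quad(j\in J).$$

**Proposition 3.2.** *Let $M,N,X\in\mathcal A$.*

(a) *There is a natural exact sequence $0\to K\circ M\xrightarrow{\rho_M}M\circ K\to FM\to0$. In particular $F$ is exact.*

(b) *Flat modules are closed under $F$ and $\circ$, and projectives are flat. For flat $M,N$ there is an exact sequence*
$$0\to FM\circ N\to F(M\circ N)\to M\circ FN\to0,$$
*whose surjection is induced by the identity of $M\circ N\circ K$.*

(c) *There is a natural isomorphism $\operatorname{Hom}(X,FM)\cong\operatorname{Hom}(EX,M)$. The functor $E$ preserves finitely generated projectives.*

*Proof.* (a) Since $E'M=0$, Lemma 2.1(a) identifies both $E'(M\circ K)$ and $E'(K\circ M)$ with $K\otimes M$. Adjunction gives $\rho_M$, with
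$$\rho_M(f\otimes v)=(-1)^{|f||v|}(v\otimes f)\star c_m .$$
Its image is generated by $E'(M\circ K)$, so its cokernel is $FM$. Since $E'\rho_M$ is bijective, its kernel lies in $\mathcal A$.

Let $\zeta$ be the central element obtained by summing $y_r$ over the $i$-strands. By Lemma 3.1, some monic $f\in Z_\beta[u]$ satisfies $f(\zeta)=0$ on this kernel. On each shuffle summand $K\otimes M$ of $K\circ M$, the element $f(\zeta)$ acts as $f(y\otimes1+1\otimes\zeta)$. This is monic in $y\otimes1$, so it acts injectively. Hence the kernel is zero. Exactness of $F$ follows from the snake lemma.

(b) For a $Z_\beta$-module $T$ we have $FM\otimes_{Z_\beta}T\cong F(M\otimes_{Z_\beta}T)$. So $F$ preserves flatness. The product $\circ$ preserves flatness by (R1), because $Z_{\beta_1}\otimes Z_{\beta_2}$ is free over $Z_{\beta_1+\beta_2}$. Hence each $P_\nu$ is flat.

On generators, $\rho_{M\circ N}=\pm(1\circ\rho_N)(\rho_M\circ1)$. Both factors are injective, since $M$ and $N$ are flat over $\Bbbk$. The asserted sequence is the sequence of their cokernels.

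(c) By Lemma 2.1(b), $\operatorname{Ext}_R^*(X,M\circ K)=0$. Therefore
$$\operatorname{Hom}(X,FM)\cong\operatorname{Ext}^1_R(X,K\circ M)\cong\operatorname{Ext}^1_{R(\gamma)\otimes K}(EX,M[x]).$$
By Lemma 3.1, $EX$ is killed by a monic polynomial in $y\in K$ with coefficients in $Z_\beta$. This central element acts invertibly on $M(\!(x^{-1})\!)$. Thus $\operatorname{Ext}^*(EX,M(\!(x^{-1})\!))=0$, and the group above is
$$\operatorname{Hom}_{R(\gamma)\otimes K}\big(EX,\;M(\!(x^{-1})\!)/M[x]\big).$$
The residue $v\otimes x^{-1}\mapsto\epsilon^{|v|}v$ identifies the target with the module coinduced from the $R(\gamma)$-module $M$. This proves the isomorphism.

So $E$ has an exact right adjoint and preserves projectives. It preserves finite generation by Lemma 3.1. ∎

## 4. Factorisations of a central polynomial

### 4.1. The functors $\mathbb V$ and $\mathbb V'$

Let $\mathcal N_k=R(k\alpha_i)$ be the even or odd nilHecke algebra, and $\mathcal O_k$ its subalgebra generated by the dots. Let $u$ be a central even variable. Put $\xi_r=\epsilon^{r-1}x_r$ and
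$$G_k=(u-\xi_1)\cdots(u-\xi_k),\qquad H_k=(u-\xi_k)\cdots(u-\xi_1).$$
The coefficients of $G_k$ and $H_k$ agree up to signs. They generate the algebra $\Lambda_k$ of even or odd symmetric polynomials. The following facts are classical for even $i$, and are proved over $\mathbb Z$ in [EKL, §2] for odd $i$.

- **(N1)** We have $\tau_r\Lambda_k\subset\mathcal O_k\tau_r$. The module $\mathcal O_k=\mathcal N_k/\sum_r\mathcal N_k\tau_r$ is right $\Lambda_k$-free on the monomials $x_1^{a_1}\cdots x_k^{a_k}$ with $a_r\le k-r$. Moreover $\mathcal N_k=\operatorname{End}_{\Lambda_k}(\mathcal O_k)$.
- **(N2)** $\Lambda_k$ has a presentation on the coefficients of $G_k$ in which every relation is a commutator or an odd element.

By (N1), the functor $Y\mapsto\overline Y=Y/\sum_rY\tau_r=Y\otimes_{\mathcal N_k}\mathcal O_k$ is an equivalence from $R(\beta)\otimes\mathcal N_k$-modules to $R(\beta)\otimes\Lambda_k$-modules.

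Put $e=e(\beta,k\alpha_i)$ and $e'=e(l\alpha_i,\beta)$. By (R1), $eRe=R(\beta)\otimes\mathcal N_k$ and $e'Re'=\mathcal N_l\otimes R(\beta)$. For $R$-modules $M$ of weight $\gamma$ and $N$ of weight $s_i\gamma$, define exact functors
$$\mathbb VM=\overline{Me},\qquad\mathbb V'N=\overline{Ne'}.$$

Let $n$ be the height of $\beta$, and set
$$\chi(u)=\sum_{\nu\text{ of weight }\beta}\ \prod_{r=1}^nt_{\nu_r}^{-1}Q_{i\nu_r}(u,x_r)\,e(\nu)\in Z_\beta[u].$$
This polynomial is monic of degree $d(\beta)=k+l$. If $i$ is odd, it is even in $u$. Hence we always have $\epsilon^k=\epsilon^l$.

Define
$$C=C_{\beta,k}=\big(R(\beta)\otimes\Bbbk\langle g_1,\dots,g_k,h_1,\dots,h_l\rangle\big)\big/\big(g(u)h(u)=\chi(u)\big),$$
where $g=\sum g_ru^{k-r}$, $h=\sum h_ru^{l-r}$ and $g_0=h_0=1$. The generators $g_r,h_r$ have parity $rp(i)$. Put $C=0$ if $k$ or $l$ is negative.

In Laurent series in $u^{-1}$ we have $h=g^{-1}\chi$. So each of $g,h$ determines the other, and $hg=\chi$. Let $\iota$ be the automorphism of $C$ which fixes $R(\beta)$ and multiplies $g_r,h_r$ by $\epsilon^r$. We also write $\iota$ for the parity automorphism of $\Lambda_k$.

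**Lemma 4.1.** *Let $k\ge1$, and let $Y$ be an $R(\beta)\otimes\mathcal N_k$-module. Let $x_1$ be the first dot of $\mathcal N_k$. Divide with remainder in $(Z_\beta\otimes\Lambda_k)[u]$:*
$$\chi=G_k\,h+\sum_{a<k}b_au^a .$$
*Then $Y\chi(x_1)=0$ if and only if every $b_a$ kills $\overline Y$.*

*Proof.* Substitute $x_1$ for $u$, writing its powers on the left. This kills every right multiple of $u-x_1$, so $\chi(x_1)=\sum_ax_1^ab_a$. The element $\chi(x_1)$ commutes with $\mathcal O_k$. Hence for $z\in Y$ and $f\in\mathcal O_k$,
$$[z\chi(x_1)f]=\sum_{a<k}[zfx_1^a]\,b_a .$$
By (N1), the map $z\mapsto(f\mapsto[zf])$ identifies $Y$ with $\operatorname{Hom}_{\Lambda_k}(\mathcal O_k,\overline Y)$. This proves "if". It also shows that the values $[zx_1^a]$, for $a<k$, can be prescribed arbitrarily. Taking $f=1$ then proves "only if". ∎

Up to a unit, $\chi(x_{n+1})e$ equals $\tau_n\cdots\tau_1\tau_1\cdots\tau_ne$, which vanishes in $A$. So for $M\in\mathcal A$, the module $\mathbb VM$ is a $C_{\beta,k}$-module with $g$ acting by $G_k$. Likewise, for $N\in\mathcal A'$, the module $\mathbb V'N$ is a module over the same algebra $C_{\beta,k}$, with $h$ acting by $H_l$.

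Indeed, the mirror sends $H_l$ to $\iota^{l-1}G_l$. It therefore exchanges $\mathbb V$ and $\mathbb V'$ along the isomorphism $C_{\beta,k}\cong C_{\beta,l}$ given by the mirror on $R(\beta)$ and by $g\mapsto\iota^{k-1}h$, $h\mapsto\iota^{k-1}g$.

For $X,M\in\mathcal A$ we have
$$\operatorname{Hom}_C(\mathbb VX,\mathbb VM)=\operatorname{Hom}_{eAe}(Xe,Me). \tag{1}$$

### 4.2. Products

Let $V_s$ be a $C_{\beta_s,k_s}$-module for $s=1,2$. The induced $R(\beta_1+\beta_2)$-module $V_1\circ V_2$ is a $C_{\beta_1+\beta_2,k_1+k_2}$-module through
$$g\mapsto(g\otimes1)(1\otimes\iota^{k_1}g),\qquad h\mapsto(1\otimes\iota^{k_1}h)(h\otimes1). \tag{2}$$
Write $o_s=o(\beta_s)$.

**Lemma 4.2.** *On $\mathcal A$ and $\mathcal A'$ respectively, there are natural $C$-isomorphisms*
$$\mu:\mathbb VM_1\circ\mathbb VM_2\to\mathbb V(M_1\circ M_2),\qquad \mu':\mathbb V'N_1\circ\mathbb V'N_2\to\mathbb V'(N_1\circ N_2),$$
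*of parities $p(i)k_1o_2$ and $p(i)k_2o_1$. Each is associative up to a sign which depends only on the three pairs $(k_s,o_s)$.*

*Proof.* Let
$$\sigma\in e(\beta_1,k_1\alpha_i,\beta_2,k_2\alpha_i)\,R\,e(\beta_1,\beta_2,k_1\alpha_i,k_2\alpha_i)$$
be the element in which each strand of $\beta_2$ in turn crosses the whole block $i^{k_1}$. By (R3), $\sigma$ supercommutes with $\mathcal N_{k_1}$. Up to a sign depending only on the weights, $\sigma$ is also obtained by letting each of these $i$-strands cross the whole block $\beta_2$. So it supercommutes with $R(\beta_2)$ too.

Every shuffle contributing to $(M_1\circ M_2)e$ consists of $\sigma$, a shuffle of the $J$-strands, and a shuffle of the $i$-strands. Thus, for arbitrary $R$-modules $M_1,M_2$, the module $(M_1\circ M_2)e$ is induced from the module $(M_1e\otimes M_2e)\star\sigma$ over $R(\beta_1)\otimes R(\beta_2)\otimes\mathcal N_{k_1}\otimes\mathcal N_{k_2}$. Passing to $\overline{(-)}$ shows that
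$$\mu([m_1]\otimes[m_2])=[(m_1\otimes m_2)\star\sigma]$$
defines an isomorphism. It respects (2) because $G_{k_1+k_2}=(G_{k_1}\otimes1)(1\otimes\iota^{k_1}G_{k_2})$.

Define $\mu'$ with the mirror element $\sigma'$, which crosses $\beta_1$ with $i^{l_2}$. It respects (2) because $H_{l_1+l_2}=(1\otimes\iota^{l_1}H_{l_2})(H_{l_1}\otimes1)$ and $\iota^{l_1}=\iota^{k_1}$.

For three modules, both bracketings use the same factors, each factor being one $J$-strand crossing one block of $i$-strands. The two orders differ by interchanges of factors on disjoint strands. A factor is odd exactly when $i$, the $J$-strand and the size of the block are all odd. So the sign depends only on the pairs $(k_s,o_s)$. ∎

### 4.3. Induction on one side is restriction on the other

For a $C_{\beta,k}$-module $V$, consider on $V\otimes K$ the monic polynomial
$$g^+=(g\otimes1)\big(1\otimes(u-\epsilon^kx)\big).$$
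Let $\mathsf FV$ be the largest quotient of $V\otimes K$, as a module over $R(\beta)$ and the coefficients of $g^+$, on which $(g^+)^{-1}\chi$ is a polynomial. It is a $C_{\beta,k+1}$-module. It is generated by $V\otimes1$, because $g_1^+=g_1\otimes1-\epsilon^k(1\otimes x)$.

We need an identity in $\mathcal N_l$, for $l\ge1$. Put $c=c_{l-1}$, $\mathcal I=\sum_{s\ge2}\mathcal N_l\tau_s$ and $\widetilde H=1\otimes H_{l-1}$.

**Lemma 4.3.**

(a) $c\,(u-\epsilon^{l-1}x_1)\widetilde H\equiv(\iota^{l-1}H_l)\,c\pmod{\mathcal I[u]}$.

(b) *The elements $cx_1^a$, for $0\le a<l$, form a left $\mathcal O_l$-basis of $\mathcal N_l/\mathcal I$.*

*Proof.* (a) Modulo terms with fewer crossings, $c\xi_1\equiv\xi_lc$ and $c\xi_s\equiv\epsilon^{l-2}\xi_{s-1}c$ for $s\ge2$. Also $\widetilde H=(u-\epsilon\xi_l)\cdots(u-\epsilon\xi_2)$. So the difference $\delta$ of the two sides has fewer than $l-1$ crossings.

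Let $D$ be the crossing of the longest permutation of all $l$ strands, and $D'$ that of the strands $2,\dots,l$. Then $cD'=\pm D$. By (R1), the elements killed on the left by every $\tau_r$ form $D\mathcal O_l$. Hence $\Lambda_lD\subset D\mathcal O_l$ by (N1). Similarly $(K\otimes\Lambda_{l-1})D'\subset D'\mathcal O_l$.

It follows that $\delta D'\in D\mathcal O_l[u]$. Since $\delta D'$ has fewer crossings than $D$, it is zero. By (R1), the left annihilator of $D'$ is $\mathcal I$.

(b) By (R1), $c_0,\dots,c_{l-1}$ is a basis. For $r\ge1$ we have $c_rx_1\equiv\pm x_{r+1}c_r\pm c_{r-1}\pmod{\mathcal I}$, because deleting any other crossing from $c_r$ gives an element of $\mathcal I$. So the change of basis is triangular with diagonal entries $\pm1$. ∎

**Proposition 4.4.** *There are natural $C$-isomorphisms*
$$\mathsf F\mathbb V\cong\mathbb VF\ \text{ on }\mathcal A,\qquad \mathsf F\mathbb V'\cong\mathbb V'E'\ \text{ on }\mathcal A'.$$

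*Proof.* Let $M\in\mathcal A$. By the proof of Lemma 4.2, $(K\circ M)e$ is generated over $eRe$ by $(K\otimes Me)\tau_1\cdots\tau_n$. The map $\rho_M$ sends this subspace onto
$$(Me\otimes K)\,\tau_{n+k}\cdots\tau_{n+1}\,\chi(x_{n+1}).$$
Since $\chi(x_{n+1})$ kills $(FM)e$, it follows that $(FM)e$ is the largest quotient of $(M\circ K)e$ killed by $\chi(x_{n+1})$. The proof of Lemma 4.2 also gives $\mathbb V(M\circ K)=\mathbb VM\otimes K$, with $G_{k+1}$ acting by $g^+$. Lemma 4.1 now yields the first isomorphism.

Let $N\in\mathcal A'$. If $l=0$, both sides of the second isomorphism vanish, so assume $l\ge1$. Put
$$V=\mathbb V'N,\qquad W=\mathbb V'E'N=Ne'/Ne'\mathcal I.$$
We have $\tau_{l-1}c=0$, and $\tau_rc=\pm c\tau_{r+1}$ for $r<l-1$. So $\kappa[z]=[z\star c]$ defines an $R(\beta)$-linear map $\kappa:V\to W$.

Define module endomorphisms of $V\otimes K$ and of $W$, both called $\mathsf x$, by
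$$\mathsf x(v\otimes f)=\epsilon^{|v|}v\otimes xf,\qquad \mathsf x(w)=\epsilon^k\,w\star x_1 .$$
Then define a natural $R(\beta)$-linear map
$$\vartheta:V\otimes K\to W,\qquad\vartheta\big(\mathsf x^a(v\otimes1)\big)=\mathsf x^a\kappa(v).$$
In particular $\vartheta(v\otimes x)=\epsilon^{k+l-1}\kappa(v)x_1$.

The polynomial $h$ acts on $W$ by $\widetilde H$. By Lemma 4.3(a),
$$\vartheta\big((v\otimes1)g^+\big)\widetilde H=\kappa(vg)(u-\epsilon^{l-1}x_1)\widetilde H=\kappa(vgh)=\vartheta(v\otimes1)\chi .$$
In the middle equality, $\iota^{l-1}$ is absorbed by the sign in $\star$. Hence $\vartheta$ intertwines $g^+$ with $\chi\widetilde H^{-1}$ on $V\otimes1$. It does so everywhere, because it commutes with $\mathsf x$. Since $W$ is a $C$-module, $\vartheta$ factors through $\mathsf FV$.

By Lemma 4.3(b), the elements $cx_1^a$ give an isomorphism of left $\mathcal N_l$-modules $\mathcal O_l^{\oplus l}\cong\mathcal N_l/\mathcal I$. Tensoring with $Ne'$ shows that $\vartheta$ maps $\bigoplus_{a<l}V\otimes x^a$ bijectively onto $W$.

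Finally, the coefficient of $u^{-1}$ in $(g^+)^{-1}\chi=(u-\epsilon^kx)^{-1}h$ is $\sum_r(\epsilon^kx)^{l-r}h_r$. This acts as zero on $\mathsf FV$, so $\bigoplus_{a<l}V\otimes x^a$ spans $\mathsf FV$. Thus $\mathsf FV\to W$ is bijective. ∎

**Lemma 4.5.** *Apply $\mathbb V$ to $F(M_1\circ M_2)\to M_1\circ FM_2$, and apply $\mathbb V'$ to $\operatorname{pr}:E'(N_1\circ N_2)\to N_1\circ E'N_2$. Under the identifications above, each becomes, up to a global sign, the unique $C$-map*
$$\mathsf F(V_1\circ V_2)\to V_1\circ\mathsf FV_2\quad\text{with}\quad(v_1\otimes v_2)\otimes1\mapsto v_1\otimes(v_2\otimes1).$$

*Proof.* The displayed elements generate the source, so it suffices to evaluate on them. For the first map the claim is immediate from the definition of $\mu$.

For the second we may assume $l_2\ge1$. The generator corresponds to $\pm[(z_1\otimes z_2)\star(\sigma'c_{l_1+l_2-1})]$. Let $m$ be the height of the weight of $N_1$. Let $\sigma'_-$ be the element defining $\mu'$ for the pair $(N_1,E'N_2)$. Sliding the crossings within $i^{l_2}$ through $\sigma'$ by (R3), and reordering disjoint crossings, gives
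$$\sigma'c_{l_1+l_2-1}=\pm(1_m\otimes c_{l_2-1})\,c_m\,(1_1\otimes\sigma'_-).$$
The sign depends only on the weights. So $\operatorname{pr}$ sends the generator to $\pm\mu'([z_1]\otimes\kappa[z_2])$, as required. ∎

### 4.4. One $J$-strand

In weight $\alpha_j+k\alpha_i$, only the word $ji^k$ survives in $A$. For $k\ge1$, the relations give
$$A(\alpha_j+k\alpha_i)=(K_j\otimes\mathcal N_k)/(\chi(x_2)).$$
By Lemma 4.1, $\mathbb V$ is therefore an equivalence onto the modules over
$$\Lambda_{j,k}=(K_j\otimes\Lambda_k)/(b_0,\dots,b_{k-1}).$$
Let $\Delta_{j,k}$ be the projective module with $\mathbb V\Delta_{j,k}=\Lambda_{j,k}$, and let $\Delta'_{j,k}$ be its mirror image. Put $L_j=\Delta_{j,d_j}$ and $L'_j=\Delta'_{j,d_j}$.

**Lemma 4.6.** *We have $\mathbb V'L'_j\cong\mathbb VK_j$. The functor $-\circ L'_j$ preserves finitely generated projectives of $\mathcal A'$.*

*Proof.* We prove the mirror statements. For $k=d_j$, the relations of $\Lambda_{j,k}$ say that $G_k=\chi$. The coefficients of $\chi$ are central, and those corresponding to odd generators vanish. So this assignment respects (N2), and $\Lambda_{j,d_j}=K_j$ with $g=\chi$ and $h=1$. This is $\mathbb V'K_j$.

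For $k>d_j$ the remainder is the monic polynomial $\chi$, so $\Lambda_{j,k}=0$. Hence $FL_j=0$. Proposition 3.2(b) then gives $L_j\circ FP_\nu\cong F(L_j\circ P_\nu)$. Both $F$ and $-\circ K_{j'}$, for $j'\in J$, preserve finitely generated projectives. So $L_j\circ P_\nu$ is finitely generated projective, by induction on $\nu$. ∎

## 5. The Morita equivalence

In this section and the next we assume the following condition, which is removed in §7.

**(G)** $\Bbbk$ is a domain, and for each $j\in J$ the leading coefficient of $Q_{ij}(u,v)$ as a polynomial in $v$ is a nonzero element of $\Bbbk$.

**Lemma 5.1.** *Let $f$ be a morphism in $\mathcal A$ with flat target. If $\mathbb Vf=0$, then $f=0$.*

*Proof.* Let $\Omega$ be an algebraic closure of $\operatorname{Frac}Z_\beta$. The algebra $A_\Omega=A(\gamma)\otimes_{Z_\beta}\Omega$ is finite-dimensional by Lemma 3.1. It suffices to show that $A_\Omega eA_\Omega=A_\Omega$. Indeed, the image of $f$ is killed by $e$, so it is then a $Z_\beta$-torsion submodule of a flat module.

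Suppose $(\nu_r,\nu_{r+1})=(i,j)$ with $j\in J$. Let $(\lambda_s)$ be a joint eigenvalue of the elements $y_se(\nu)$ in $e(\nu)A_\Omega e(\nu)$. The $\lambda_s$ with $\nu_s\in J$ are algebraically independent over $\operatorname{Frac}\Bbbk$, since their elementary symmetric functions in each colour are.

Lemma 3.1, applied to the first $r$ strands, shows that $\lambda_r$ is algebraic over those $\lambda_s$ with $s<r$ and $\nu_s\in J$. Hence $\lambda_{r+1}$ is transcendental over $(\operatorname{Frac}\Bbbk)(\lambda_r)$. By (G), all eigenvalues of $\tau_r^2e(\nu)=Q_{ij}(x_r,x_{r+1})e(\nu)$ are nonzero.

So $e(\nu)$ lies in the ideal generated by $e(s_r\nu)$. Repeating this moves every $i$ to the end of the word. ∎

**Proposition 5.2.** *For $X\in\mathcal A$ and a finitely generated projective $P\in\mathcal A$, the map*
$$\operatorname{Hom}(X,P)\to\operatorname{Hom}_C(\mathbb VX,\mathbb VP)$$
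*is bijective. The same holds for $\mathbb V'$ on $\mathcal A'$.*

*Proof.* Take $P=P_\nu$. Let $j_1,\dots,j_n$ be the letters of $\nu$ lying in $J$, in order, and put $U=K_{j_1}\circ\cdots\circ K_{j_n}$.

By Proposition 3.2(c), $\operatorname{Hom}(X,F^kU)\cong\operatorname{Hom}(E^kX,U)$ naturally in $X$, and $E^kX=Xe$. Hence $\operatorname{Hom}(-,F^kU)$ inverts the map $Xe\otimes_{eAe}eA\to X$. By (1), this is the assertion with $F^kU$ in place of $P$.

Next, $P_\nu$ embeds in $F^kU$ with flat cokernel. We show this by induction on $\nu$. Appending $i$ is handled by applying $F$. For appending $j$, apply $-\circ K_j$ and compose with
$$F^kU\circ K_j\hookrightarrow F(F^{k-1}U\circ K_j)\hookrightarrow\cdots\hookrightarrow F^k(U\circ K_j).$$
These maps have flat cokernels by Proposition 3.2(b).

A map $\mathbb VX\to\mathbb VP_\nu$ now lifts uniquely to a map $X\to F^kU$. Its composite with the projection to the cokernel vanishes by Lemma 5.1. So it takes values in $P_\nu$. The statement for $\mathbb V'$ is the mirror image. ∎

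**Proposition 5.3.** *The $(A(\gamma),A'(s_i\gamma))$-bimodule*
$$B=\operatorname{Hom}_C\big(\mathbb V'A'(s_i\gamma),\ \mathbb VA(\gamma)\big)$$
*is invertible. The equivalence $S_0=-\otimes_AB$ is $Z_\beta$-linear, and there is an even natural isomorphism $\mathbb V'S_0\cong\mathbb V$.*

*Proof.* We claim that each $\mathbb VP_\nu$ is isomorphic to $\mathbb V'N$ for some finitely generated projective $N\in\mathcal A'$. This is clear for the empty word. Given it for $\nu$, Proposition 4.4 and Lemmas 4.2 and 4.6 give
$$\mathbb VP_{\nu i}\cong\mathsf F\mathbb V'N\cong\mathbb V'(E'N),\qquad \mathbb VP_{\nu j}\cong\mathbb V'N\circ\mathbb V'L'_j\cong\mathbb V'(N\circ L'_j).$$
Both $E'N$ and $N\circ L'_j$ are finitely generated projective, by the mirror of Proposition 3.2(c) and by Lemma 4.6. This proves the claim. Its mirror image gives the converse.

Thus each of $\mathbb VA$ and $\mathbb V'A'$ is a summand of a finite sum of parity shifts of the other. By Proposition 5.2, their endomorphism algebras are $A$ and $A'$. So $B$ is a Morita bimodule, and the evaluation $B\otimes_{A'}\mathbb V'A'\to\mathbb VA$ is an isomorphism. This gives $\mathbb V'S_0\cong\mathbb V$. The two actions of $Z_\beta$ on $B$ agree because $Z_\beta$ is central in $C$. ∎

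In particular $S_0$ preserves flatness, and $S_0K_j\cong L'_j$. From now on we identify $\mathbb V'S_0$ with $\mathbb V$.

## 6. The monoidal structure

**Proposition 6.1.** *There are natural isomorphisms $S_0F\cong E'S_0$, lifting Proposition 4.4, and*
$$\psi:S_0M_1\circ S_0M_2\to S_0(M_1\circ M_2)\quad\text{with}\quad\mathbb V'\psi=\mu\mu'^{-1}.$$

*Proof.* Let $\Phi_1,\Phi_2:\mathcal A\to\mathcal A'$ be right exact functors preserving direct sums and finitely generated projectives. Then any natural isomorphism $\mathbb V'\Phi_1\cong\mathbb V'\Phi_2$ lifts. Indeed, Proposition 5.2 lifts it to a bimodule isomorphism $\Phi_1A\cong\Phi_2A$, and we tensor with this. This gives $S_0F\cong E'S_0$. By Lemma 4.6 it also gives $\psi$ for all pairs $(M,K_j)$.

A product of two projectives need not be projective, so the general case needs a further argument. Fix a finitely generated projective $P$. We construct $\psi$ for $(P,P_\nu)$ by induction on $\nu$. The empty word is trivial.

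To append $j\in J$, use
$$S_0P\circ S_0(P_\nu\circ K_j)\cong S_0P\circ S_0P_\nu\circ S_0K_j\cong S_0(P\circ P_\nu)\circ S_0K_j\cong S_0(P\circ P_\nu\circ K_j).$$
By Lemma 4.2, this lifts $\pm\mu\mu'^{-1}$.

To append $i$, use the isomorphisms already constructed to identify
$$E'(S_0P\circ S_0P_\nu)\cong E'S_0(P\circ P_\nu)\cong S_0F(P\circ P_\nu).$$
By Lemma 2.1(a) and Proposition 3.2(b), this module has the two flat quotients
$$S_0P\circ E'S_0P_\nu\cong S_0P\circ S_0FP_\nu\qquad\text{and}\qquad S_0(P\circ FP_\nu).$$
By Lemma 4.5, the images of the two quotient maps under $\mathbb V'$ differ by $\pm\mu\mu'^{-1}$. So the map from either kernel to the other quotient is killed by $\mathbb V'$. It is therefore zero, by the mirror of Lemma 5.1. The kernels coincide, and the resulting isomorphism of quotients lifts $\pm\mu\mu'^{-1}$. Adjusting the sign completes the induction.

The maps obtained have flat targets. By the mirror of Lemma 5.1 they are unique, and natural in both projectives. Both bifunctors are right exact and preserve direct sums in each variable. So $\psi$, together with the identity $\mathbb V'\psi=\mu\mu'^{-1}$, extends to all modules. ∎

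The parity of $\psi$ is $p(i)(k_1o_2+k_2o_1)$. Let $\Pi$ be the parity shift, and define
$$S=\Pi^{\,p(i)\,k\,o(\beta)}S_0\qquad\text{in weight }\beta+k\alpha_i .$$
Then $\psi$ induces even natural isomorphisms $SM_1\circ SM_2\to S(M_1\circ M_2)$, compatible with the unit.

It remains to arrange associativity. Consider the two resulting maps
$$SM_1\circ SM_2\circ SM_3\to S(M_1\circ M_2\circ M_3).$$
After applying $\mathbb V'$, they differ by the signs of Lemma 4.2 and by Koszul signs. The total sign $\omega$ depends only on the pairs $(k_s,o_s)$. By the mirror of Lemma 5.1, the maps themselves differ by $\omega$ on projectives, and hence on all modules. In characteristic $2$ we are done.

Otherwise put
$$\Gamma=\{(k,o(\beta)):A(\beta+k\alpha_i)\ne0\}\subset\mathbb N^2.$$
Products of nonzero flat modules are nonzero and torsion-free. So $\Gamma$ is a submonoid, and comparing the five bracketings of four factors shows that $\omega$ is a normalised $3$-cocycle on $\Gamma$ with values in $\{\pm1\}$.

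A cancellative commutative monoid has the same cohomology with trivial coefficients as its group completion [CE, Ch. X, §4]. Here that group is free abelian of rank at most $2$. Hence $H^3(\Gamma,\{\pm1\})=0$. Multiplying $\psi$ by a normalised $2$-cochain therefore makes it associative. This proves part 1 of the Theorem under (G).

## 7. End of the proof

### Arbitrary base rings

Replace the nonzero coefficients of the $Q_{ab}$ by indeterminates, respecting $Q_{ab}(u,v)=Q_{ba}(v,u)$. Take one further indeterminate $z$. For each $j$ with $d_j>0$, add $zv^{m_j}$ to $Q_{ij}(u,v)$, where $m_j$ is even and exceeds $\deg_vQ_{ij}$, and change $Q_{ji}$ accordingly. Let $\Bbbk_0$ be the polynomial ring over $\mathbb Z$ in all these indeterminates, with the $t_j$ inverted.

This datum satisfies (M) and (G). It specialises to the given datum along a map $\Bbbk_0\to\Bbbk$ with $z\mapsto0$.

The algebras $R,A,A'$ commute with base change, and invertible bimodules remain invertible. The isomorphisms $\psi$ and $SF\cong E'S$ are isomorphisms of bimodules. The coherence conditions are equalities of bimodule maps. All of these survive $-\otimes_{\Bbbk_0}\Bbbk$. This proves part 1 and the first assertion of part 2.

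### Extension groups

We claim that $\operatorname{Ext}^n_R(P_\nu,X)=0$ for $n>0$ and $X\in\mathcal A$, and argue by induction on $\nu$. For every $a\in I$, adjunction gives
$$\operatorname{Ext}^n_R(P_\nu\circ K_a,X)=\operatorname{Ext}^n_R(P_\nu,Xe(*,a))=0.$$
Also $\operatorname{Ext}^*_R(K\circ P_\nu,X)=0$, because $E'X=0$. Proposition 3.2(a) now gives the claim for $FP_\nu$.

Hence $\operatorname{Ext}_R=\operatorname{Ext}_A$ on $\mathcal A$, and likewise for $\mathcal A'$. Part 2 follows.

### Gradings

Suppose $R$ has Cartan type. Then (G) holds over $\Bbbk_0$ without the term $zv^{m_j}$, and it holds directly if $\Bbbk$ is a field. Give $g_r,h_r$ degree $r(\alpha_i,\alpha_i)$. All our constructions are then homogeneous, and
$$\deg\psi=\deg\sigma-\deg\sigma'=-k_1(\alpha_i,\beta_2)+l_2(\alpha_i,\beta_1)=\tfrac12(\alpha_i,\alpha_i)(k_1k_2-l_1l_2).$$
So the structure maps have degree zero if we normalise
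$$S=q_i^{\binom l2-\binom k2}\,\Pi^{\,p(i)\,k\,o(\beta)}S_0. \tag{3}$$

### Grothendieck rings

Now let $\Bbbk$ be a field. By Proposition 3.2(a) and induction, each $P_\nu$ has a finite resolution by finitely generated projective $R$-modules. Dualising the vanishing of Ext above gives $\operatorname{Tor}^R_n(A,A)=0$ for $n>0$.

Consequently a finitely generated graded $A$-module has finite projective dimension over $A$ if and only if it does over $R$. Also, $-\otimes_RA$ splits the map $K_0(A\text{-proj})\to\mathbf K$. Modules of finite projective dimension are closed under $\circ$, so $K_0(A\text{-proj})$ is a subring. The same holds for $A'$. Since $S$ is exact and monoidal, it induces a ring isomorphism.

Proposition 3.2(a) gives $[FM]=\operatorname{ad}[M]$. By (N1), $\mathbb V(F^kK_j)$ is free over $\Lambda_{j,k}$ of graded rank $q_i^{\binom k2}[k]!$. Therefore
$$f_{j,k}=q_i^{\binom k2}[\Delta_{j,k}],\qquad f'_{j,l}=q_i^{\binom l2}[\Delta'_{j,l}].$$

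For $k\le d_j$, the algebra $\Lambda_{j,k}$ is nonnegatively graded, with degree zero part $\Bbbk$. So $\Delta_{j,k}$ is the only indecomposable graded projective of its weight, up to shifts. The same is true of $\Delta'_{j,l}$. Both $\mathbb V\Delta_{j,k}$ and $\mathbb V'\Delta'_{j,l}$ begin in degree zero with even parity. Hence $S_0\Delta_{j,k}\cong\Delta'_{j,d_j-k}$ by an even map of degree zero. With (3), this gives the formula in part 3.

Finally, suppose all vertices are even, and set $\pi=1$. Then $\mathbf K\otimes\mathbb Q(q)=U_q^+$ by [KL]. This is spanned by monomials in the $\theta_a$, so the $[P_\nu]$ span $K_0(A\text{-proj})\otimes\mathbb Q(q)$. As $\operatorname{ad}$ is a skew derivation, this span is the subalgebra generated by the elements
$$f_{j,k}=\sum_{r=0}^k(-1)^rq_i^{r(d_j-k+1)}\theta_i^{(r)}\theta_j\theta_i^{(k-r)}.$$
On that subalgebra, Lusztig's automorphism is given by $f_{j,k}\mapsto f'_{j,d_j-k}$ [Lu, §38.1, with $v=q^{-1}$]. This completes the proof of the Theorem. ∎

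## 8. Borcherds type

**Corollary.** *Parts 1 and 2 of the Theorem hold at every real vertex $i$ for the KLR algebras over a field attached to symmetrizable Borcherds–Cartan data by Kang–Oh–Park* [KOP].

*Proof.* These algebras depend on additional polynomials $\mathcal P_a(u,v)$. For real $i$, the polynomial $\mathcal P_i$ is a nonzero constant, which we rescale to $1$. Then $R(k\alpha_i)$ and $R(\alpha_j+k\alpha_i)$ are the algebras used above, and crossings of distinct colours still square to $Q_{ab}$.

Apart from these facts, the proofs of parts 1 and 2 under (G) used only (R1)–(R4). The basis theorem (R1) is in [KOP, §2]. Properties (R2) and (R3) follow from the defining relations. The mirror in (R4) now replaces $\mathcal P_a(u,v)$ by $\mathcal P_a(v,u)$, so each mirror statement is obtained by applying the original statement to that algebra. Conditions (M) and (G) hold because each $Q_{ij}$ is homogeneous with nonzero extreme coefficients. ∎
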